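# A short proof of the honeycomb asymptotics for Cheeger clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur and Fragalà proved that the hexagonal honeycomb asymptotically minimizes the largest Cheeger constant of $k$ disjoint subsets of a planar domain. We give a short, self-contained proof. It uses neither Hales' hexagonal isoperimetric inequality nor the existence or regularity of optimal clusters. The same argument settles the corresponding problem for the sum of the Cheeger constants.

## 1. Introduction

Write $|E|$ for area and $P(E)$ for perimeter. The Cheeger constant of a Borel set $\Omega\subset\mathbb R^2$ is
$$h(\Omega)=\inf\{P(E)/|E| : E\subset\Omega,\ |E|>0\}.$$
A *$k$-cluster* in $\Omega$ is a family of $k$ subsets $\Omega_j\subset\Omega$ of finite perimeter whose pairwise intersections are null. Taking infima over all $k$-clusters, put
$$M_k(\Omega)=\inf\max_j h(\Omega_j),\qquad m_k(\Omega)=\inf\sum_j h(\Omega_j).$$
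The regular hexagon of unit area has Cheeger constant $h_*=\sqrt\pi+\sqrt[4]{12}$ (see [8]).

**Theorem 1.**

(a) *If $W$ is a convex polygon with at most six sides, then $M_k(W)\ge h_*\sqrt{k/|W|}$ for every $k$.*

(b) *If $T$ is a $k$-triangle, that is, a triangular array of $k=l(l+1)/2$ tiles of a regular hexagonal tiling, then $M_k(T)=h_*\sqrt{k/|T|}$.*

(c) *If $\Omega$ is a nonempty bounded open set with $|\partial\Omega|=0$, for example a Lipschitz domain, then*
$$\lim_{k\to\infty}\frac{|\Omega|^{1/2}}{k^{1/2}}\,M_k(\Omega)=h_* .$$

**Previous results.** Caroccia [5] introduced the problem for $m_k$ and bounded its asymptotics between the constants of the disc and of the hexagon. Bucur, Fragalà, Velichkov and Verzini [4] proved the honeycomb asymptotics for $M_k$ and $m_k$ when the sets $\Omega_j$ are required to be convex.

Without convexity, Theorem 1 is due to Bucur and Fragalà [3, Theorems 1–3], who state (a) for equilateral triangles and (c) for Lipschitz domains. Theirs is the only proof I know of. It requires:

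- existence, regularity and a structure theorem for minimizers of auxiliary $\ell^p$ problems;
- a Steiner formula for their possibly self-intersecting inner parallel curves;
- three inductive estimates for the gaps enclosed by chains of discs;
- Hales' hexagonal isoperimetric inequality, the core of his proof of the honeycomb conjecture [7].

**What is new.** The proof below needs none of these ingredients. Besides standard facts about convex sets and perimeter, it uses only the isoperimetric inequality, the planar Brunn–Minkowski inequality and Euler's formula.

We take convex hulls and cut them apart. This makes the sets convex and does not increase their perimeters, but it transfers area between them. The transfers cancel to first order. The main new point is that the second-order error is paid for by the perimeter saved. This follows from the ordinary isoperimetric inequality, applied to a stretched curve (Lemma 4).

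A short supplement (Section 6) gives the following stronger result. To my knowledge it was known only for convex clusters.

**Theorem 2.** *For $W$ and $\Omega$ as above, $m_k(W)\ge h_*k^{3/2}|W|^{-1/2}$ for every $k$, and $|\Omega|^{1/2}k^{-3/2}m_k(\Omega)\to h_*$.*

**Borrowed ideas.** Cutting non-crossing convex sets along common chords is a classical device for coverings [1, 2, 6]. Lemma 2 is due to L. Fejes Tóth [6]. The form of Lemma 5, with two correction terms that disappear on summation, follows Hales [7]. Inner parallel sets are used for the Cheeger problem in [8] and [3]. Truncation at radius $2/\sqrt3$ is familiar from proofs of Thue's circle packing theorem.

**Notation.** $B$ is the closed unit disc and $\ell$ denotes length. Convex polygons are compact and have nonempty interior. A *cell* is a compact connected region bounded by finitely many disjoint simple closed polygonal curves. We set
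$$A=h_*^2=13.2035\ldots,\qquad \lambda=h_*/\sqrt\pi=2.05007\ldots,\qquad \sigma=\lambda-1 .$$
Thus a regular hexagon of area $A$ has Cheeger constant $1$.

## 2. Making the cells convex

**Lemma 1.** *Let $E_1,\dots,E_m$ be disjoint cells, with no three of their vertices collinear, and let $K_j=\operatorname{conv}E_j$. For every $\eta>0$ there are disjoint sets $C_j\subset\operatorname{int}K_j$, each a convex polygon or empty, such that*
$$\sum_j|C_j|\ge\Big|\bigcup_jK_j\Big|-\eta .$$

*Proof.* Call a family of convex polygons *non-crossing* if no vertex of one lies on the boundary of another, and any two boundaries meet in at most two points.

The hulls are non-crossing. Indeed, suppose that $\partial K_i$ and $\partial K_j$ meet at least four times. The boundary of the topological disc $K_i\cup K_j$ then consists of at least four arcs, belonging alternately to $\partial K_i$ and $\partial K_j$. By convexity each arc contains a vertex of its polygon, which is a point of $E_i$ or $E_j$ respectively. Paths in $E_i$ and $E_j$ joining four such alternating points must meet, a contradiction.

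We prove the conclusion for every non-crossing family, by induction on the number of intersecting pairs. First shrink each polygon slightly into its interior and translate it generically by a still smaller amount. This costs arbitrarily little area and preserves the pattern of intersections. It also ensures that no three boundaries share a point, and that no vertex lies on the chord joining the two crossing points of a pair.

If no two polygons intersect, we are done. If one is contained in another, we discard it and use induction. Otherwise choose an intersecting pair, say $K_1,K_2$, whose intersection has *least area*. Let $a,b$ be the crossing points of their boundaries. The set $K_1\cap K_2$ is bounded by arcs $\Gamma_i\subset\partial K_i$ from $a$ to $b$. The chord $ab$ splits it into two caps $D_i=\operatorname{conv}\Gamma_i$, one of which may be degenerate. Cut $D_i$ off $K_i$. The resulting convex polygons $K_1',K_2'$ lie on opposite sides of the line $ab$, and their union is $K_1\cup K_2$.

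We claim that the boundary of a third polygon $K$ crosses $\partial K_1'$ no more often than $\partial K_1$. It crosses the chord at most twice, and its numbers of crossings with the chord and with $\Gamma_1$ have the same parity. So the claim can fail only if $\partial K$ crosses the chord twice and misses $\Gamma_1$. In that case $a\notin K$, and the part of $K$ on the same side of the line as $D_1$ lies in $D_1$. The part of $K_2$ strictly on the other side lies in $D_2$. Hence
$$\emptyset\ne K\cap K_2\subsetneq K_1\cap K_2,$$
contrary to the choice of the pair. The same argument applies to $K_2'$.

Finally, shrink $K_1'$ slightly so that it misses $K_2'$. The new family is non-crossing and has fewer intersecting pairs. ∎

The next lemma is classical. We include a proof for completeness.

**Lemma 2 (Fejes Tóth).** *Let $C_1,\dots,C_m$ be disjoint convex polygons in a convex polygon $W$ with at most six sides. There are convex polygons $Q_j$ with disjoint interiors and $C_j\subset Q_j\subset W$, whose numbers of sides satisfy $\sum n_j\le 6m$.*

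*Proof.* Choose compact convex sets $Q_j$ with disjoint interiors and $C_j\subset Q_j\subset W$, of maximal total area. Separate each pair by a line. By maximality, $Q_j$ is the intersection of $W$ with the corresponding half-planes, so it is a polygon.

The relative interior of each side of $Q_j$ meets another $Q_i$ or lies in a side of $W$, since otherwise we could add a thin triangle to $Q_j$. Choose one such neighbour for each side. By convexity, different sides of $Q_j$ have different neighbours.

Place a vertex inside each $Q_j$, and one outside each of the $s\le6$ sides of $W$ that were chosen. Join each chosen pair once, through its contact point. This gives a simple planar graph with $e$ edges between polygons and $e'\ge s$ other edges, and $\sum n_j\le 2e+e'$. At least $2s-3$ further edges can be drawn outside $W$ between the outer vertices. Euler's formula therefore gives $e+e'+2s-3\le3(m+s)-6$, and so
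$$\sum n_j\le 2(e+e')-s\le 6m+s-6\le 6m. \qquad ∎$$

Large cells will not be made convex. For them we need the following observation.

**Lemma 3.** *Let $E$ be a cell, $K=\operatorname{conv}E$, and $G$ a compact polygonal set disjoint from $E$. Then $\ell(\partial(G\setminus\operatorname{int}K))\le\ell(\partial G)$.*

*Proof.* The boundary loses $\partial G\cap\operatorname{int}K$ and gains at most $\operatorname{int}G\cap\partial K$. No path in $K\setminus E$ joins two different sides of $K$, because the endpoints of each side are joined by a path in $E$.

From each point of $\operatorname{int}G\cap\partial K$, follow the inner normal of $K$ until it first meets $\partial G$. By the preceding remark this happens in $\operatorname{int}K$, and segments starting from different sides are disjoint. So the parts gained on the various sides are orthogonal projections of disjoint subsets of the part lost. ∎

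## 3. Transferring area saves perimeter

**Lemma 4.** *Let $E$ be a cell, let $C\subset\operatorname{conv}E$ be a convex polygon, and put $X=|C|-|E|$. Then for $0\le\theta\le1$,*
$$P(E)^2\ge(1-\theta^2)P(C)^2+4\pi\big(\theta^2|C|+\theta|X|\big).\tag{1}$$

*Proof.* By continuity we may assume $\theta>0$. Filling holes of total area $b$ lowers $P(E)^2$ by at least $4\pi b$ and changes $|X|$ by at most $b$. So we may also assume that $E$ has no holes. Put $K=\operatorname{conv}E$, and orient all boundaries counterclockwise.

Let $S(\gamma)=\int_\gamma x\,dy$ be the signed area of a closed curve. The isoperimetric inequality $\ell(\gamma)^2\ge4\pi S(\gamma)$ holds whether or not $\gamma$ is simple. Suppose that $\alpha,\beta$ are closed piecewise linear curves with $\alpha'\perp\beta'$ almost everywhere, and let $t=\pm1/\theta$. Then
$$|\alpha'+\beta'|^2=(1-\theta^2)|\alpha'|^2+\theta^2|\alpha'+t\beta'|^2 .$$
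Take square roots and integrate. The triangle inequality in $\mathbb R^2$ and the isoperimetric inequality give
$$\begin{aligned}\ell(\alpha+\beta)^2&\ge(1-\theta^2)\ell(\alpha)^2+\theta^2\ell(\alpha+t\beta)^2\\&\ge(1-\theta^2)\ell(\alpha)^2+4\pi\theta^2S(\alpha+t\beta).\end{aligned}$$
It remains to choose $\alpha$, $\beta$ and the sign of $t$ so that
$$\ell(\alpha+\beta)\le P(E),\qquad \ell(\alpha)\ge P(C),\qquad S(\alpha+t\beta)\ge|C|+|X|/\theta .$$

*Case $X\ge0$.* The vertices of $K$ occur in the same cyclic order on $\partial E$ as on $\partial K$, and they divide $\partial E$ into arcs. Write $\partial E$ as $\alpha+\beta$, where $\alpha$ is the orthogonal projection of each arc onto the line through its endpoints. Then $\alpha'\perp\beta'$ and $\ell(\alpha)\ge P(K)\ge P(C)$. Replacing $\beta$ by $t\beta$ multiplies the signed area between each arc and its chord by $t$. For $t=-1/\theta$ we get
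$$S(\alpha+t\beta)=|K|+(|K|-|E|)/\theta\ge|C|+X/\theta .$$

*Case $X<0$.* Let $\Pi$ be the nearest-point projection onto $C$. Write $\partial K$ as $\alpha+\beta$, where $\alpha$ is its image under $\Pi$. Then $\ell(\alpha+\beta)=P(K)\le P(E)$, and $\alpha$ covers $\partial C$.

The exterior of $C$ consists of half-strips over the sides and wedges at the vertices. In a half-strip $\alpha'$ is parallel to the side and $\beta'$ is normal to it. In a wedge $\alpha'=0$. So $\alpha'\perp\beta'$.

For $t=1/\theta$, the homeomorphism $x\mapsto\Pi x+t(x-\Pi x)$ fixes $C$. Its Jacobian is $t$ on the half-strips and $t^2\ge t$ on the wedges. The curve $\alpha+t\beta$ bounds the image of $K$, so
$$S(\alpha+t\beta)\ge|C|+(|K|-|C|)/\theta\ge|C|+|X|/\theta. \qquad ∎$$

## 4. The inequality for one cell

Let $Q$ be a convex $n$-gon with outer unit normals $\nu_i$. Put $\rho=2/\sqrt3$ and
$$U=\{x\in\rho B:\ x\cdot\nu_i\le1\text{ for all }i\}.$$
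If $2\psi_i$ are the angles between consecutive normals, polar coordinates give
$$|U|=\sum_i f(\psi_i),\qquad f(\psi)=\int_0^\psi\min(\sec^2t,\,4/3)\,dt .$$
The function $f$ is convex, so $|U|\ge nf(\pi/n)$. This bound equals $n/\sqrt3+2\pi(6-n)/9$ for $n\le6$, and $n\tan(\pi/n)>\pi$ for $n\ge6$. Hence
$$\sqrt{|U|}\ge\sqrt[4]{12}+v_n,\tag{2}$$
with $v_n$ as in the following table. The table also defines numbers $w_n$.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | $\ge10$ |
|---|---|---|---|---|---|---|---|---|
| $v_n$ | 0.09 | 0.06 | 0.03 | 0 | −0.0252 | −0.041 | −0.052 | −0.089 |
| $w_n$ | 0.57 | 0.42 | 0.21 | 0 | −0.185 | −0.31 | −0.39 | −0.67 |

With $\mu=0.186$, these numbers satisfy
$$2h_*v_n-2v_n^2\ \ge\ w_n\ \ge\ \mu(6-n).\tag{3}$$

**Lemma 5.** *Let $E$ be a cell with $P(E)\le|E|\le17$. Let $C\subset\operatorname{conv}E$ be a convex polygon, $Q\supset C$ a convex $n$-gon, and $G$ a compact polygonal set disjoint from $C$. Then*
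$$|Q\setminus G|+\tfrac16\,\ell(\partial G\cap\operatorname{int}Q)\ \ge\ A+\lambda\,(|C|-|E|)+w_n .\tag{4}$$

The set $G$ will represent the large cells. On a first reading one may take $G=\emptyset$ and skip Step 3.

*Proof.* Put $p=|E|$, $q=P(C)$ and $X=|C|-p$. The isoperimetric inequality gives $p\ge4\pi$. Inequality (1) with $\theta=0$ and with $\theta=1$ gives
$$q\le p,\qquad X\le\frac{p(p-4\pi)}{8\pi}<3.\tag{5}$$
If $p\ge2\pi+7.5+\sigma X$, then
$$|Q\setminus G|\ge|C|=p+X\ge A+0.57+\lambda X,$$
and (4) holds. So assume that
$$p<2\pi+7.5+\sigma X.\tag{6}$$
Since $p\ge4\pi$, this implies $X>-1.2$.

**Step 1: $q\le p-X^2/17$.** As $p\le17$, it suffices to prove $q^2\le p^2-2X^2$. Suppose this fails. Then $X\neq0$ by (5). Apply (1) with $\theta=|X|/3$, insert $q^2>p^2-18\theta^2$, and divide by $\theta^2$. The result is
$$p^2+18-2X^2\ge4\pi(p+X+3).$$
Together with (6), this yields
$$(7.5+\sigma X)^2>(p-2\pi)^2\ge4\pi^2+12\pi-18+4\pi X+2X^2 .$$
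But the last expression exceeds the first by at least $0.89X^2-3.2|X|+2.9$. This quadratic has negative discriminant and so is positive, a contradiction.

**Step 2: a large subset of $Q$.** Let $C_t=\{x:x+tB\subset C\}$ and $Z=C_1$. Since $C_t+tB\subset C$, we have $P(C_t)\le q-2\pi t$ for $0\le t\le1$. This is also true if $C_t$ is empty, because $|C|>\pi$ and hence $q>2\pi$. Therefore
$$|Z|=|C|-\int_0^1P(C_t)\,dt\ \ge\ p+X-q+\pi\ \ge\ a,\qquad\text{where } a:=\pi+X+\frac{X^2}{17}.$$

Let $R=Z+U$. Since $Z+B\subset Q$, the definition of $U$ gives $R\subset Q$. Put $u=\sqrt[4]{12}+v_n$. The Brunn–Minkowski inequality and (2) give
$$|R|\ge\big(\sqrt{|Z|}+\sqrt{|U|}\big)^2\ge(\sqrt a+u)^2 .$$

Put $y=X/(2\sqrt\pi)$ and $z=\sqrt\pi+y>0$. Then $z^2-a=(1-4\pi/17)y^2\le\frac4{15}y^2$. Also $z\ge\sqrt a>4/3$ and $u<2$. Hence
$$(z+u)^2-(\sqrt a+u)^2=(z^2-a)\Big(1+\frac{2u}{z+\sqrt a}\Big)\le\frac23y^2 .$$
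Now $z+u=h_*+y+v_n$ and $2h_*y=\lambda X$. Using (3), we obtain
$$\begin{aligned}|R|&\ge(h_*+y+v_n)^2-\tfrac23y^2\\&=A+\lambda X+2h_*v_n-2v_n^2+\tfrac13(y+3v_n)^2\ \ge\ A+\lambda X+w_n .\end{aligned}$$

**Step 3: $|R\cap G|\le\frac16\ell(\partial G\cap\operatorname{int}Q)$.** We have $Z+B\subset R\subset Z+\rho B$, and $Z+B\subset C$ misses $G$. So the segment from a point of $G\cap\operatorname{int}R$ to its nearest point in $Z+B$ meets $\partial G\cap\operatorname{int}Q$.

Let $\Sigma$ be the nearest-point projection of $\partial G\cap\operatorname{int}Q$ onto $Z+B$. Then $\ell(\Sigma)\le\ell(\partial G\cap\operatorname{int}Q)$, and $G\cap\operatorname{int}R$ is covered by the outer normal segments of length $\rho-1$ based on $\Sigma$. Per unit length of $\Sigma$, these segments sweep out area $\rho-1<1/6$ along the straight parts of $\partial(Z+B)$, and $(\rho^2-1)/2=1/6$ along the circular parts. This proves the claim.

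Since $|Q\setminus G|\ge|R|-|R\cap G|$, Steps 2 and 3 give (4). ∎

## 5. Proof of Theorem 1

### Reduction to cells

We use a standard approximation. *If $(\Omega_j)$ is a cluster in $W$ with $h(\Omega_j)<c_j$, then every neighbourhood of $W$ contains disjoint cells $E_j$ with $P(E_j)<c_j|E_j|$ and with no three vertices collinear.*

To see this, choose $F_j\subset\Omega_j$ with $P(F_j)<c_j|F_j|$. Let $g_j$ be the mollifications of their indicator functions by a common kernel. Then $\sum g_j\le1$ and $\int|\nabla g_j|\le P(F_j)$. As the kernel concentrates, lower semicontinuity gives $\liminf\int|\nabla\min(g_j,\frac12)|\ge\frac12P(F_j)$. Hence
$$\limsup\int|\nabla(g_j-\tfrac12)_+|\le\tfrac12P(F_j)<\tfrac12c_j|F_j|=c_j\lim\int(g_j-\tfrac12)_+ .$$
Fix a sufficiently concentrated kernel. By the coarea formula and Sard's theorem, there are regular values $t_j>\frac12$ such that $\{g_j\ge t_j\}$ has perimeter-to-area ratio less than $c_j$. These smooth compact sets are disjoint. In each, take a component with ratio less than $c_j$ and approximate it by a generic cell.

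### Proof of (a)

By scaling and the reduction above, it suffices to prove the following: if $W$ contains $k$ disjoint cells with $P(E_j)\le|E_j|$ and no three vertices collinear, then $|W|\ge kA$.

Let $E_1,\dots,E_m$ be the *small* cells, those of area at most $17$, and let $K_1,\dots,K_m$ be their convex hulls. Let $G_0$ be the union of the other cells, and put
$$G=G_0\setminus\bigcup_{j\le m}\operatorname{int}K_j .$$
Applying Lemma 3 once for each small cell gives $\ell(\partial G)\le P(G_0)$.

Take $C_1,\dots,C_m$ from Lemma 1. They are disjoint from $G$. The set $\bigcup K_j$ contains the disjoint sets $E_1,\dots,E_m$ and $G_0\setminus G$, so
$$\sum_{j\le m}(|C_j|-|E_j|)\ge|G_0|-|G|-\eta .$$
Enclose the nonempty $C_j$ in polygons $Q_j$ by Lemma 2. If $C_j$ is empty, put $Q_j=\emptyset$ and $n_j=6$. Then (4) still holds, because $\lambda|E_j|\ge8\pi>A$. By (3), $\sum w_{n_j}\ge\mu\sum(6-n_j)\ge0$.

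Summing (4) over the small cells therefore gives
$$|W|-|G|+\tfrac16P(G_0)\ \ge\ mA+\lambda\,(|G_0|-|G|-\eta).$$
Use $\lambda\ge1$ and $|G_0|\ge|G|$, and let $\eta\to0$. We obtain
$$|W|\ \ge\ mA+|G_0|-\tfrac16P(G_0).\tag{7}$$
Each large cell contributes at least $\frac56\cdot17>A$ to the right side. Hence $|W|\ge kA$. ∎

### Proof of (b)

The hexagons of $T$ give the upper bound. For the lower bound, scale so that $M_k(T)=1$. The set $T$ and a copy rotated by $\pi$ form an $l\times(l+1)$ parallelogram of hexagons, so $T$ tiles the plane. A large square $W$ therefore contains $N=(1-o(1))|W|/|T|$ non-overlapping copies of $T$. Then $M_{Nk}(W)\le1$, and (a) gives $|W|\ge NkA$. Letting the square grow, we get $|T|\ge kA$. ∎

### Proof of (c)

For any bounded open set $V$, the dilate $tV$ contains $t^2|V|/A-o(t^2)$ tiles of the tiling by regular hexagons of area $A$, as $t\to\infty$. Each tile has Cheeger constant $1$. Taking $V=\Omega$ gives
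$$\limsup_{k\to\infty} M_k(\Omega)^2|\Omega|/k\le A .$$

For the converse, fix a square $W\supset\overline\Omega$ and let $t=M_k(\Omega)$, so that $M_k(t\Omega)=1$. By (a), $t\to\infty$ as $k\to\infty$. Since $|\partial\Omega|=0$, the set $t(W\setminus\overline\Omega)$ contains $N=t^2(|W|-|\Omega|)/A-o(t^2)$ tiles. Thus $M_{k+N}(tW)\le1$, and (a) gives $t^2|W|\ge(k+N)A$. This says that $t^2(|\Omega|+o(1))\ge kA$, which completes the proof of Theorem 1. ∎

## 6. Supplement: the sum of the Cheeger constants

To prove Theorem 2, put $\phi(r)=A(3-2/r)$. We show that disjoint cells $E_j\subset W$ in general position, with $r_j=|E_j|/P(E_j)$, satisfy
$$|W|\ge\sum_j\phi(r_j).\tag{8}$$
We may discard the cells with $r_j\le2/3$. Call $E_j$ small if $|E_j|\le17r_j^2$, and construct $G_0$, $G$, $C_j$ and $Q_j$ as before. Dropping the index, we claim that each small cell satisfies
$$|Q\setminus G|+\tfrac5{24}\ell(\partial G\cap\operatorname{int}Q)\ge\phi(r)+\lambda(|C|-|E|)+\mu(6-n).\tag{9}$$
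If $C$ is empty, this follows from $\lambda|E|\ge8\pi r^2\ge Ar^2\ge\phi(r)$. Otherwise there are two cases.

*Case $r\le5/4$.* Apply Lemma 5 after scaling by $1/r$. The left side of (9) is then at least $r^2(A+w_n)+\lambda(|C|-|E|)$. The AM–GM inequality, Taylor's formula and the table give, in turn,
$$r^2(A+w_n)+\frac{2A}r\ \ge\ 3A\Big(1+\frac{w_n}A\Big)^{1/3}\ \ge\ 3A+w_n-\frac{w_n^2}{36}\ \ge\ 3A+\mu(6-n).$$
This proves (9).

*Case $r>5/4$.* For the cell scaled by $1/r$, (5) gives $\sigma X\le p-4\pi$, because $\sigma p<8\pi$. Scaling back,
$$|Q\setminus G|\ge|C|\ge4\pi r^2+\lambda(|C|-|E|).$$
The function $4\pi r^2-\phi(r)$ is increasing for $r\ge5/4$, and its value at $5/4$ exceeds $1>3\mu$. So (9) holds again.

Summing (9) exactly as in the derivation of (7) gives
$$|W|\ge\sum_{\text{small}}\phi(r_j)+|G_0|-\tfrac5{24}P(G_0).$$
A large cell contributes
$$|E|\Big(1-\frac5{24r}\Big)\ \ge\ 17r^2-\frac{85}{24}r\ \ge\ A(2r-1)\ \ge\ \phi(r).$$
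The middle inequality holds because $(2A+85/24)^2<897<68A$. This proves (8).

By the reduction to cells, every cluster in $W$ therefore satisfies
$$|W|\ge A\sum_j\big(3-2h(\Omega_j)\big).$$
In particular, $m_k(W)\le k$ implies $|W|\ge kA$. By scaling, this is the first assertion of Theorem 2.

For the second assertion, the upper bound follows from $m_k\le kM_k$. For the lower bound, repeat the proof of Theorem 1(c) with $t=m_k(\Omega)/k$. Adding the $N$ hexagons gives $m_{k+N}(tW)\le k+N$, hence $t^2|W|\ge(k+N)A$, and so $t^2(|\Omega|+o(1))\ge kA$. ∎
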